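# A short proof of moment convergence for adaptive estimators of a degenerate diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gloter and Yoshida proved joint asymptotic normality, with convergence of all moments, for sixteen four-step estimators of a discretely observed degenerate diffusion. We give a short, self-contained proof. An exact identity places the joint quasi-log-likelihood between two parabolas on the whole parameter space. This bounds maximizers and posterior means pathwise. The bounds survive the substitution of preliminary estimators, so the four steps need no separate analysis. The proof uses two derivatives in the parameter instead of three, and it also covers the non-adaptive estimators.

## 1. The theorem

Let $w$ be a Wiener process for a filtration $(\mathcal F_t)$, and let $Z=(X,Y)$ be an adapted solution of
$$
dX_t=A(Z_t,\theta_2^*)\,dt+B(Z_t,\theta_1^*)\,dw_t,\qquad dY_t=H(Z_t,\theta_3^*)\,dt .
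$$
All dimensions are arbitrary. The true parameter $\theta^*$ lies in $\Theta=\Theta_1\times\Theta_2\times\Theta_3\subset\mathbb R^k$, where each $\Theta_i$ is bounded and open. We observe $Z$ at the times $t_j=jh$, $0\le j\le n$, where $h=h_n$. Put $T=nh$. We assume that $nh^2\to0$ and that, for some $\epsilon>0$, $T\ge n^\epsilon$ for large $n$.

A subscript $*$ means evaluation at $\theta^*$. We write $\partial_i=\partial_{\theta_i}$ and $P[v]=v^\top Pv$, and $|\cdot|$ is the Euclidean or Frobenius norm. Set
$$
C=BB^\top,\qquad V=H_xCH_x^\top,\qquad \Lambda=H_xA+\tfrac12\sum_{a,b}C_{ab}\,\partial_{x_a}\partial_{x_b}H+H_yH,
$$
$$
S=\begin{pmatrix}C&\frac12CH_x^\top\\ \frac12H_xC&\frac13V\end{pmatrix}
=J\begin{pmatrix}C&0\\0&\frac1{12}V\end{pmatrix}J^\top,
\qquad J=\begin{pmatrix}I&0\\ \frac12H_x&I\end{pmatrix}. \tag{1}
$$
For positive definite matrices $P,P_*$ put
$$
\kappa(P,P_*)=\operatorname{tr}(P^{-1}P_*-I)+\log(\det P/\det P_*).
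$$

### Assumptions

**(A0)** For $p>k$, Sobolev's inequality $\sup_\Theta|f|\le c_p(\|f\|_{L^p(\Theta)}+\|\partial_\theta f\|_{L^p(\Theta)})$ holds for $f\in C^1(\Theta)$.

**(A1)** $A\in C^{1,2}$, $B\in C^{2,2}$ and $H\in C^{3,2}$. Here $f\in C^{a,b}$ means that all derivatives of order at most $a$ in $z$ and at most $b$ in $\theta$ exist, are continuous, extend continuously to $\theta\in\overline\Theta$, and grow at most polynomially in $z$, uniformly in $\theta$.

**(A2)** $Z$ is stationary, and its marginal law $\nu$ has all moments. Its strong mixing coefficient $\alpha(s)$ decays exponentially. For $\nu$-almost every $z$, the matrices $C$ and $V$ are invertible for all $\theta\in\overline\Theta$. Moreover, $\sup_\theta\nu\big((\det C)^{-p}+(\det V)^{-p}\big)<\infty$ for every $p>0$.

**(A3)** There is $\chi>0$ such that, for all $\theta\in\Theta$,
$$
\begin{aligned}
\nu\big(\kappa(C,C_*)+\kappa(V(\cdot,\theta_1,\theta_3^*),V_*)\big)&\ge\chi|\theta_1-\theta_1^*|^2,\\
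\nu\big(C_*^{-1}[A-A_*]\big)&\ge\chi|\theta_2-\theta_2^*|^2,\\
\nu\big(V(\cdot,\theta_1^*,\theta_3)^{-1}[H-H_*]\big)&\ge\chi|\theta_3-\theta_3^*|^2.
\end{aligned}
$$

These are the assumptions of the main theorem of Gloter and Yoshida [1, Theorem 7.1], except that they require three derivatives in $\theta$ in (A1).

### The estimators

In any expression indexed by $j$, functions of $z$ are evaluated at $Z_{t_{j-1}}$ unless another argument is shown. With $\Delta_jZ=Z_{t_j}-Z_{t_{j-1}}$, define
$$
D_j(\theta)=\begin{pmatrix}D_j^X\\D_j^Y\end{pmatrix}
=\begin{pmatrix}h^{-1/2}(\Delta_jX-hA)\\ h^{-3/2}(\Delta_jY-hH-\frac12h^2\Lambda)\end{pmatrix},
$$
$$
L_n(\theta)=-\frac12\sum_{j=1}^n\big\{S^{-1}[D_j]+\log\det S\big\},\qquad
L_n^0(\theta_1)=-\frac12\sum_{j=1}^n\big\{C^{-1}[h^{-1/2}\Delta_jX]+\log\det C\big\}.
$$

Let $\ell$ be a random continuous function on the closure of a bounded open set $\Xi$. An *estimator for $\ell$* is either of the following:

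- a measurable maximizer of $\ell$ on $\overline\Xi$;
- the posterior mean $\int_\Xi\tau e^{\ell(\tau)}\pi(\tau)\,d\tau\big/\int_\Xi e^{\ell(\tau)}\pi(\tau)\,d\tau$, where the prior $\pi$ is continuous, bounded and bounded away from zero. As in [1], it is replaced by a fixed point of $\Xi$ if it falls outside $\Xi$.

The adaptive scheme has four steps, and either type of estimator may be used at each.

1. $\hat\theta_1^0$ is an estimator for $L_n^0$.
2. $\hat\theta_2$ is an estimator for $\theta_2\mapsto-\frac12\sum_jC(Z_{t_{j-1}},\hat\theta_1^0)^{-1}[D_j^X(\theta_2)]$.
3. $\hat\theta_3$ is an estimator for $L_n(\hat\theta_1^0,\hat\theta_2,\cdot)$.
4. $\hat\theta_1$ is an estimator for $L_n(\cdot,\hat\theta_2,\hat\theta_3)$.

Let $a_n=\operatorname{diag}\big(n^{-1/2}I,\;T^{-1/2}I,\;(h/n)^{1/2}I\big)$. Let $\Gamma=\operatorname{diag}(\Gamma_1,\Gamma_2,\Gamma_3)$, where, with everything evaluated at $\theta^*$,
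$$
\Gamma_1[v]=\tfrac12\nu\Big(\operatorname{tr}\{(C^{-1}\partial_1C\,v)^2\}+\operatorname{tr}\{(V^{-1}\partial_1V\,v)^2\}\Big),
$$
$$
\Gamma_2[v]=\nu\big(C^{-1}[\partial_2A\,v]\big),\qquad
\Gamma_3[v]=12\,\nu\big(V^{-1}[\partial_3H\,v]\big).
$$
Here $\partial_if\,v$ is the derivative in the direction $v$.

**Theorem.** *Assume (A0)–(A3). Then $\Gamma$ is positive definite, and $\hat\theta=(\hat\theta_1,\hat\theta_2,\hat\theta_3)$ satisfies*
$$
\mathbb E\,\varphi\big(a_n^{-1}(\hat\theta-\theta^*)\big)\longrightarrow\mathbb E\,\varphi(\mathsf Z),\qquad \mathsf Z\sim\mathcal N(0,\Gamma^{-1}),
$$
*for every continuous $\varphi$ of at most polynomial growth. The same holds if $\hat\theta$ is an estimator for $L_n$ on the whole of $\Theta$.*

## 2. Previous work and what is new

Asymptotic normality of adaptive and joint quasi-maximum likelihood estimators in this model is due to Gloter and Yoshida [2, 3]. Iguchi and Beskos [7] prove asymptotic normality for higher-order contrasts under weaker conditions on $h$, a question not considered here.

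Convergence of moments and the treatment of posterior means are due to Gloter and Yoshida [1]. To our knowledge, theirs is the only previous proof. For each of the four contrasts they establish a uniform law of large numbers with a rate, moment bounds and a limit theorem for the score, and two estimates for the Hessian. This uses several lemmas from [2]. They then apply Yoshida's simplified quasi-likelihood analysis [5] four times. That theory rests on the polynomial type large deviation inequality of [4].

Recently Nguyen [6, Theorem 5] proved moment convergence for maximum likelihood estimators of elliptic diffusions without that inequality. He uses the fact that, on a compact parameter space, events of superpolynomially small probability can be discarded. We use this fact too.

Our contribution is the proof, which has three ingredients.

- **One exact identity.** Formula (12) below writes $L_n(\theta)-L_n(\theta^*)$ as a linear term minus a nonnegative quadratic term. It holds on all of $\Theta$ and treats the three rates at once. No Hessian is computed.
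- **Pathwise bounds that survive substitution.** The resulting two-parabola bound controls maximizers directly and posterior means by Jensen's inequality. It passes to the contrasts of steps 2, 3 and 4 without further estimates.
- **Identifiability does not depend on the weights.** Lemma 4 turns the three separate conditions in (A3) into a joint one. It also shows that (A3) suffices for step 1, which [1, Theorem 6.1] treats under a formally stronger condition.

The weaker smoothness assumption and the last sentence of the Theorem are by-products.

The local argument in Lemma 1 is the classical one of Le Cam and of Ibragimov and Has'minskii [8]. Local quadratic bracketing of likelihoods appears in Spokoiny [9]. The use of Sobolev's inequality for random fields follows [4, 5], and the cancellation of $\theta_2$ used in step 2 is a form of [1, Lemma 9.3].

No result of [1]–[9] is used. We need only Itô's formula, the Burkholder–Davis–Gundy (BDG) inequalities, Morrey's inequality, Davydov's inequality and the martingale central limit theorem. The last three are stated where they are applied.

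**Conventions.** Throughout, $n$ is large, and $\lesssim$ hides a deterministic constant independent of $n$. We write $\xi=O(c_n)$ if $\|\xi\|_p\lesssim c_n$ for **every** $p<\infty$, uniformly in any indices $j,s,\theta$ present. By Hölder's inequality such bounds can be multiplied. The sampling assumptions give
$$
h\le 1/T,\qquad |a_n|\lesssim n^{-\epsilon/2},\qquad |a_n^{-1}|\lesssim n. \tag{2}
$$
Markov's inequality gives, for all $\delta,c,r>0$,
$$
\xi_n=O(n^{-\delta})\quad\Longrightarrow\quad \mathbf 1\{|\xi_n|\ge c\}=O(n^{-r}). \tag{3}
$$

## 3. Reduction to one proposition

Let $(\Xi,\tau^*,b_n)$ be $(\Theta,\theta^*,a_n)$ or one of its three blocks. For random continuous functions $\ell_n$ on $\overline\Xi$, put
$$
F_n(u)=\ell_n(\tau^*+b_nu)-\ell_n(\tau^*),\qquad u\in U_n=b_n^{-1}(\overline\Xi-\tau^*).
$$
Every fixed ball lies in $b_n^{-1}(\Xi-\tau^*)$ for large $n$.

Call $\ell_n$ **regular**, with score $W_n=O(1)$ and deterministic positive definite information $\mathcal I$, if the following two conditions hold.

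**(R1)** There are a constant $c>0$ and random variables $K_n=O(1)$ such that, almost surely,
$$
-K_n(1+|u|^2)\le F_n(u)\le K_n-c|u|^2\qquad\text{for all }u\in U_n .
$$

**(R2)** With $Q_n(u)=u^\top W_n-\frac12\mathcal I[u]$, we have $\sup_{|u|\le R}|F_n(u)-Q_n(u)|\to0$ in probability for every $R$.

**Lemma 1.** *Let $\hat\tau$ be an estimator for a regular $\ell_n$. Then $\hat u=b_n^{-1}(\hat\tau-\tau^*)$ satisfies $\hat u=O(1)$ and $\hat u-\mathcal I^{-1}W_n\to0$ in probability.*

*Proof.* Put $\bar u=\mathcal I^{-1}W_n$, so that $Q_n(u)=\frac12\mathcal I[\bar u]-\frac12\mathcal I[u-\bar u]$.

*Maximizer.* We have $0\le F_n(\hat u)\le K_n-c|\hat u|^2$, so $\hat u=O(1)$. Since $\hat u$ and $\bar u$ are tight, (R2) shows that, with probability tending to one,
$$
0\le F_n(\hat u)-F_n(\bar u)=-\tfrac12\mathcal I[\hat u-\bar u]+o_{\mathbb P}(1).
$$
Hence $\hat u-\bar u\to0$ in probability.

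*Posterior mean.* Let $p_n(u)=e^{F_n(u)}\pi(\tau^*+b_nu)/\pi(\tau^*)$ if $\tau^*+b_nu\in\Xi$, and $p_n(u)=0$ otherwise. The rescaled posterior mean is $\tilde u=\int up_n/\int p_n$. By Jensen's inequality and (R1),
$$
e^{c|\tilde u|^2/2}\le\frac{\int e^{c|u|^2/2}p_n(u)\,du}{\int_{|u|\le1}p_n(u)\,du}\lesssim\frac{e^{K_n}}{e^{-2K_n}} .
$$
Thus $|\tilde u|^2\lesssim1+K_n$, and $\tilde u=O(1)$.

Next let $d_n=\int(1+|u|)\,|p_n-e^{Q_n}|\,du$. For each $u$ the integrand tends to zero in probability, by (R2). On the event $\{K_n+|W_n|\le R\}$ it is bounded by a fixed integrable function of $u$, by (R1). Dominated convergence gives $\mathbb E[d_n;\,K_n+|W_n|\le R]\to0$ for each $R$, so $d_n\to0$ in probability. Since $\int(u-\bar u)e^{Q_n}=0$,
$$
|\tilde u-\bar u|\int p_n\le(1+|\bar u|)\,d_n,\qquad\text{while}\qquad \int p_n\ge\int e^{-\mathcal I[u]/2}\,du-d_n .
$$
Hence $\tilde u-\bar u\to0$ in probability.

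Finally, the posterior mean is replaced only if $|b_n\tilde u|\ge\operatorname{dist}(\tau^*,\partial\Xi)$, and then $|\hat u-\tilde u|\lesssim n$. So $\hat u-\tilde u=O(1/n)$ by (2) and (3). ∎

**Lemma 2.** *Let $\ell_n$ be regular on $\Theta$, with score $(W_{n,1},W_{n,2},W_{n,3})$ and information $\operatorname{diag}(\mathcal I_1,\mathcal I_2,\mathcal I_3)$. Freeze the two blocks other than $\theta_i$ at random values, in the closures of their parameter sets, whose rescaled errors are $O(1)$. Then the resulting function of $\theta_i$ is regular, with score $W_{n,i}$ and information $\mathcal I_i$.*

*Proof.* Let $y_n=O(1)$ be the vector of rescaled errors. The new rescaled function is $v\mapsto F_n(v,y_n)-F_n(0,y_n)$. It satisfies (R1) with $K_n(2+|y_n|^2)$ in place of $K_n$. It satisfies (R2) because $y_n$ is tight and
$$
Q_n(v,y_n)-Q_n(0,y_n)=v^\top W_{n,i}-\tfrac12\mathcal I_i[v].\qquad∎
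$$

The following proposition is proved in Section 5.

**Proposition 3.** *$L_n$ is regular, with information $\Gamma$ and a score $W_n$ that converges in law to $\mathcal N(0,\Gamma)$. The contrast $L_n^0$ is also regular.*

**Proof of the Theorem.** By (1),
$$
S^{-1}[D_j]=C^{-1}[D_j^X]+12V^{-1}\big[D_j^Y-\tfrac12H_xD_j^X\big].
$$
The terms containing $A$ cancel in $D_j^Y-\frac12H_xD_j^X$. So the contrast of step 2 equals $L_n(\hat\theta_1^0,\cdot,\theta_3^*)$ up to an additive term free of $\theta_2$. Such a term affects neither type of estimator. Thus steps 2, 3 and 4 all use $L_n$ with two blocks frozen.

By Proposition 3 and Lemma 1, $\sqrt n(\hat\theta_1^0-\theta_1^*)=O(1)$. Applying Lemmas 2 and 1 to steps 2, 3 and 4 in turn gives
$$
a_n^{-1}(\hat\theta-\theta^*)=O(1),\qquad a_n^{-1}(\hat\theta-\theta^*)=\Gamma^{-1}W_n+o_{\mathbb P}(1).
$$
For an estimator for $L_n$ on all of $\Theta$, Lemma 1 gives these relations directly. The second relation gives convergence in law, and the first gives uniform integrability. ∎

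## 4. Preliminaries

### Suprema over the parameter

For a random $C^1$ function $\xi$ on $\Theta$, put
$$
N(\xi)=\sup_\theta|\xi(\theta)|+\sup_{\theta\ne\theta^*}\frac{|\xi(\theta)-\xi(\theta^*)|}{|\theta-\theta^*|^{1/2}} .
$$
Morrey's inequality [10, §5.6] says that, on a ball in $\mathbb R^k$, the $\frac12$-Hölder norm is at most a constant times the $W^{1,2k}$ norm. Use it on a ball around $\theta^*$, use (A0) elsewhere, and apply Fubini's theorem. For $p\ge2k$ this gives
$$
\|N(\xi)\|_p\lesssim\sup_\theta\big(\|\xi(\theta)\|_p+\|\partial_\theta\xi(\theta)\|_p\big). \tag{4}
$$

### Tame functions

An *envelope* is a function $G(z)\ge1$ that belongs to $L^p(\nu)$ for every $p<\infty$. A measurable function $f(z,\theta)$ is *tame* if there is an envelope $G$ such that, for $\nu$-almost every $z$, $f$ is $C^1$ in $\theta$ and $|f|+|\partial_\theta f|\le G(z)$ on $\Theta$. Sums and products of tame functions are tame.

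By (A1), the functions $A,C,H,\Lambda,V,S,J,J^{-1}$ are tame. By (A2), $C^{-1}=\operatorname{adj}C/\det C$ and $\partial_\theta C^{-1}=-C^{-1}(\partial_\theta C)C^{-1}$ are bounded in every $L^p(\nu)$, uniformly in $\theta$. So (4), applied under $\nu$, gives an envelope for $C^{-1}$, and hence one for its derivative. Thus $C^{-1}$ is tame. So is $V^{-1}$, by the same argument, and so is $S^{-1}$, by (1).

We use Hadamard's lemma, with a cutoff because $\Theta_i$ need not be convex. Let $f$ be one of $A,C,H,\Lambda,S$, possibly with some blocks frozen at their true values. Fix $i$ and put $\delta=\theta_i-\theta_i^*$. Then
$$
f-f|_{\theta_i=\theta_i^*}=\dot f\,\delta,\qquad\text{where $\dot f$ is tame and equals $\partial_if$ when }\delta=0. \tag{5}
$$
Indeed, take a smooth function $\rho(\theta_i)$ that equals 1 near $\theta_i^*$ and has compact support in a ball inside $\Theta_i$ centered at $\theta_i^*$. By (A1), the following entrywise definition works:
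$$
\dot f=\rho\int_0^1\partial_if|_{\theta_i^*+t\delta}\,dt+(1-\rho)\,\big(f-f|_{\theta_i=\theta_i^*}\big)\frac{\delta^\top}{|\delta|^2}.
$$

### The function $\kappa$ as a quadratic form

For positive definite $P,P_*$ put $P_t=P_*+t(P-P_*)$. Direct differentiation gives $\frac d{dt}\kappa(P_t,P_*)=t\operatorname{tr}\{(P_t^{-1}(P-P_*))^2\}$. Therefore
$$
\kappa(P,P_*)=q_{P,P_*}(P-P_*),\qquad q_{P,P_*}(\Sigma)=\int_0^1t\operatorname{tr}\{(P_t^{-1}\Sigma)^2\}\,dt. \tag{6}
$$
For symmetric $\Sigma$ the trace equals $|P_t^{-1/2}\Sigma P_t^{-1/2}|^2$. If the eigenvalues of $P$ and $P_*$ lie in $[\lambda^{-1},\lambda]$, then so do those of $P_t$, and hence
$$
\tfrac12\lambda^{-2}|\Sigma|^2\le q_{P,P_*}(\Sigma)\le\tfrac12\lambda^2|\Sigma|^2. \tag{7}
$$
For $P\in\{C,V,S\}$ we can take $\lambda$ to be an envelope. Since $\partial_\theta P_t^{-1}=-tP_t^{-1}(\partial_\theta P)P_t^{-1}$, the quadratic form $q_{P,P_*}$ then has tame coefficients.

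### Three estimates

**Lemma 4 (identifiability).** *Let $(f,i)$ be $(C,1)$, $(A,2)$ or $(H,3)$. For every envelope $G$ there is $c>0$ such that*
$$
\nu\big(G^{-1}|f-f_*|^2\big)\ge c\,|\theta_i-\theta_i^*|^2\qquad(\theta_i\in\Theta_i).
$$

*Proof.* For $\theta_i\ne\theta_i^*$ put $\phi=|f-f_*|/|\theta_i-\theta_i^*|$. Enlarging $G$ only strengthens the claim. So, by (5), we may assume $\phi\le G$. We may also assume that the $i$-th integrand in (A3) is at most $G|f-f_*|^2$. For $i=1$ this uses (6), (7) and the linearity of $V$ in $C$. Then, by (A3) and Cauchy–Schwarz,
$$
\chi\le\nu(G\phi^2)\le\nu(G^2\phi)\le\nu(G^5)^{1/2}\,\nu(G^{-1}\phi^2)^{1/2}.\qquad∎
$$

Write $\mathbb E_{j-1}=\mathbb E[\,\cdot\mid\mathcal F_{t_{j-1}}]$ and $e_j=D_j(\theta^*)$.

**Lemma 5 (one increment).** *There are $\mathcal F_{t_j}$-measurable vectors $g_j$, with conditional law $\mathcal N(0,S_*)$ given $\mathcal F_{t_{j-1}}$, such that*
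$$
e_j=g_j+O(h^{1/2}),\qquad \mathbb E_{j-1}e_j=O(h),\qquad \mathbb E_{j-1}(e_je_j^\top)=S_*+O(h).
$$

*Proof.* All coefficients are taken at $\theta^*$. Put $t=t_{j-1}$, and let all integrals run over $s\in[t,t_j]$. BDG gives $Z_s-Z_t=O(h^{1/2})$. For $f$ with polynomially growing derivatives, the mean value theorem and Itô's formula give, respectively,
$$
f(Z_s)-f(Z_t)=O(h^{1/2})\ \text{ if }f\in C^1,\qquad
\mathbb E_{j-1}f(Z_s)-f(Z_t)=O(h)\ \text{ if }f\in C^2. \tag{8}
$$

Put $r_s=(t_j-s)/h$, so that $\int r_s\,ds=h/2$ and $\int r_s^2\,ds=h/3$. Integration by parts gives $\Delta_jY-hH(Z_t)=h\int r_s\,dH(Z_s)$. Itô's formula gives $dH(Z_s)=\Lambda(Z_s)\,ds+(H_xB)(Z_s)\,dw_s$. Hence
$$
e_j=h^{-1/2}\!\int\beta_s(Z_s)\,dw_s+h^{-1/2}\!\int\{\gamma_s(Z_s)-\gamma_s(Z_t)\}\,ds,\qquad
\beta_s=\begin{pmatrix}B\\r_sH_xB\end{pmatrix},\quad\gamma_s=\begin{pmatrix}A\\r_s\Lambda\end{pmatrix}.
$$
By (A1), $\gamma_s$ is $C^1$ and $\beta_s$ is $C^2$ in $z$. By (8), the second term is $O(h)$. The first term is $O(1)$ and conditionally centered. By (8) again, its conditional covariance is
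$$
h^{-1}\!\int\mathbb E_{j-1}(\beta_s\beta_s^\top)(Z_s)\,ds=h^{-1}\!\int(\beta_s\beta_s^\top)(Z_t)\,ds+O(h)=S_*+O(h).
$$
This proves the last two relations. The first holds with $g_j=h^{-1/2}\int\beta_s(Z_t)\,dw_s$, by BDG and (8). ∎

For ergodic averages a crude rate is enough, and the classical method of expanding moments gives it quickly.

**Lemma 6 (averages).** *For every even $p\geq 2$,*
$$
\Big\|\frac1n\sum_{j=1}^nf(Z_{t_{j-1}})-\nu(f)\Big\|_p\lesssim T^{-1/4}\,\|f\|_{L^{4p}(\nu)} .
$$

*Proof.* We may assume $\nu(f)=0$ and $\|f\|_{L^{4p}(\nu)}=1$. Put $\xi_j=f(Z_{t_{j-1}})$. The $p$-th power of the left side is the average of $\mathbb E[\xi_{j_1}\cdots\xi_{j_p}]$ over all $n^p$ tuples. Each term has modulus at most 1. Given a tuple, form a graph on $\{1,\dots,p\}$ by joining $a\ne b$ when $h|j_a-j_b|\le\sqrt T$.

Suppose that some vertex is isolated. Write the product as $\xi_-\xi\xi_+$, where $\xi$ is the isolated factor and $\xi_-,\xi_+$ collect the earlier and later factors. Davydov's inequality [11] states that $|\operatorname{Cov}(\eta,\eta')|\le12\alpha^{1/2}\|\eta\|_4\|\eta'\|_4$, where $\alpha$ is the strong mixing coefficient between $\sigma(\eta)$ and $\sigma(\eta')$. Since $\mathbb E\xi=0$,
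$$
|\mathbb E[\xi_-\xi\xi_+]|=|\operatorname{Cov}(\xi_-\xi,\xi_+)+\operatorname{Cov}(\xi_-,\xi)\,\mathbb E\xi_+|\lesssim\alpha(\sqrt T)^{1/2}\lesssim T^{-p/4}.
$$

If no vertex is isolated, the graph contains a forest with at least $p/2$ edges. The number of possible forests depends only on $p$. In a fixed rooted forest, each non-root index has at most $3n/\sqrt T$ possible values once its parent's index is chosen. So these tuples form a proportion $\lesssim T^{-p/4}$ of all tuples. ∎

## 5. Proof of Proposition 3

### (a) The identity

For $\theta\in\Theta$ we have $D_j(\theta)=e_j-m$, where
$$
m=J\begin{pmatrix}h^{1/2}(A-A_*)\\ h^{-1/2}(H-H_*)+\frac12h^{1/2}\{\Lambda(\cdot,\theta_1,\theta_2^*,\theta_3)-\Lambda_*\}\end{pmatrix}.
$$
Expand the square and use $S_*^{-1}-S^{-1}=S^{-1}(S-S_*)S_*^{-1}$. The $j$-th term of $L_n(\theta)-L_n(\theta^*)$ becomes
$$
m^\top S^{-1}e_j+\tfrac12\operatorname{tr}\big\{S^{-1}(S-S_*)S_*^{-1}(e_je_j^\top-S_*)\big\}-\tfrac12\big\{S^{-1}[m]+\kappa(S,S_*)\big\}. \tag{9}
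$$

Write $\theta=\theta^*+a_nu$ and apply (5), one block at a time. This gives $\sqrt n\,m=\mu_n(u)$ and $\sqrt n\,(S-S_*)=\sigma_n(u)$, for linear maps of the form
$$
\mu_n(v)=J\begin{pmatrix}\dot Av_2\\ \dot Hv_3\end{pmatrix}+h^{1/2}\mu'v_1+h\,\mu''v_3,\qquad
\sigma_n(v)=\dot Sv_1+h^{1/2}\sigma'v_3 . \tag{10}
$$
Here $\dot S$ comes from (5) applied to $S(\cdot,\theta_1,\theta_3^*)$. The coefficients $\dot A,\dot H,\dot S,\mu',\mu'',\sigma'$ are tame and do not depend on $n$. The matrix $\sigma_n(v)$ is symmetric for every $v\in\mathbb R^k$.

Define a vector $W_n(\theta)$ and a symmetric matrix $\mathcal G_n(\theta)$ by
$$
\begin{aligned}
v^\top W_n(\theta)&=\frac1{\sqrt n}\sum_j\Big(\mu_n(v)^\top S^{-1}e_j+\tfrac12\operatorname{tr}\big\{S^{-1}\sigma_n(v)S_*^{-1}(e_je_j^\top-S_*)\big\}\Big),\\
\mathcal G_n(\theta)[v]&=\frac1n\sum_j\Big(S^{-1}[\mu_n(v)]+q_{S,S_*}(\sigma_n(v))\Big).
\end{aligned}\tag{11}
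$$
Summing (9) and using (6), we obtain the exact identity
$$
\boxed{\,F_n(u)=L_n(\theta)-L_n(\theta^*)=u^\top W_n(\theta)-\tfrac12\,\mathcal G_n(\theta)[u],\qquad\theta=\theta^*+a_nu\in\Theta.\,} \tag{12}
$$

### (b) The linear term

Let $\zeta_j$ be $\mathcal F_{t_j}$-measurable and $p\ge2$. The discrete BDG inequality, applied to $\zeta_j-\mathbb E_{j-1}\zeta_j$, gives
$$
\Big\|\frac1{\sqrt n}\sum_j\zeta_j\Big\|_p\lesssim\max_j\|\zeta_j\|_p+\sqrt n\,\max_j\|\mathbb E_{j-1}\zeta_j\|_p. \tag{13}
$$
By tameness and Lemma 5, the summands of $W_n(\theta)$ and their $\theta$-derivatives are $O(1)$, with conditional means $O(h)$. Since $\sqrt n\,h\to0$, (13) and (4) give
$$
N_n:=N\big(W_n(\cdot)\big)=O(1).
$$

### (c) The quadratic term

By (10), the summand of $\mathcal G_n(\theta)$ is a polynomial in $h^{1/2}$ with tame coefficients. By (1), the $\nu$-mean of its constant term is
$$
\mathcal G(\theta)[v]=\nu\Big(q_{S,S_*}(\dot Sv_1)+C^{-1}[\dot Av_2]+12V^{-1}[\dot Hv_3]\Big).
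$$
The function $\mathcal G$ is bounded and $C^1$. Also $\mathcal G(\theta^*)=\Gamma$; for the first block, use (1) and the fact that $J$ does not depend on $\theta_1$.

Apply Lemma 6 to the constant term and to its $\theta$-derivative. The other terms and their derivatives are $O(h^{1/2})$. By (4) and (2),
$$
\eta_n:=\sup_\theta|\mathcal G_n(\theta)-\mathcal G(\theta)|=O(T^{-1/4}+h^{1/2})=O(n^{-\epsilon/4}).
$$

Now let $\theta=\theta^*+a_nu\in\Theta$. Then $\dot Au_2=\sqrt T(A-A_*)$ and $\dot Hu_3=\sqrt{n/h}\,(H-H_*)$, and the upper left block of $\dot Su_1$ is $\sqrt n\,(C-C_*)$. By (7) and Lemma 4, there are an envelope $G$ and a constant $c>0$ such that
$$
\mathcal G(\theta)[u]\ge\nu\Big(G^{-1}\big\{n|C-C_*|^2+T|A-A_*|^2+\tfrac nh|H-H_*|^2\big\}\Big)\ge6c|u|^2. \tag{14}
$$
Fixing $u$ and letting $n\to\infty$ shows that $\Gamma$ is positive definite.

### (d) Regularity

We have $N_n|u|\le N_n^2/(4c)+c|u|^2$. So (12) and (14) give
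$$
F_n(u)\le N_n|u|-3c|u|^2+\tfrac12\eta_n|u|^2
\le\frac{N_n^2}{4c}+\tfrac12\eta_n\mathbf 1\{\eta_n>2c\}\sup_{v\in U_n}|v|^2-c|u|^2 .
$$
The supremum is $\lesssim n^2$ by (2), so the term containing it is $O(1)$ by (3). In the other direction, (12) gives
$$
F_n(u)\ge-\big(N_n+\eta_n+\sup_\theta|\mathcal G(\theta)|\big)(1+|u|^2).
$$
Both bounds extend to $\theta\in\overline\Theta$ by continuity. This proves (R1).

Take $W_n=W_n(\theta^*)$ as the score. For $|u|\le R$, (12) gives
$$
\big|F_n(u)-u^\top W_n+\tfrac12\Gamma[u]\big|\le RN_n(R|a_n|)^{1/2}+R^2\big(\eta_n+|\mathcal G(\theta^*+a_nu)-\Gamma|\big).
$$
The right side tends to zero in probability, uniformly in $|u|\le R$. This proves (R2).

### (e) The limit of the score

Fix $v$, and write (11) at $\theta^*$ as $v^\top W_n=n^{-1/2}\sum_j\psi_j(e_j)$. Here $\psi_j$ is a quadratic polynomial whose coefficients are $\mathcal F_{t_{j-1}}$-measurable and $O(1)$. By Lemma 5, $\psi_j(e_j)-\psi_j(g_j)$ is $O(h^{1/2})$ and has conditional mean $O(h)$. So (13) gives
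$$
v^\top W_n=n^{-1/2}\sum_j\psi_j(g_j)+O(h^{1/2}+\sqrt n\,h).
$$
The $\psi_j(g_j)$ are martingale differences, and they are $O(1)$. Since $g_j$ is conditionally $\mathcal N(0,S_*)$,
$$
\mathbb E_{j-1}\psi_j(g_j)^2=S_*^{-1}[\mu_n(v)]+\tfrac12\operatorname{tr}\{(S_*^{-1}\sigma_n(v))^2\}.
$$
The average of these conditional variances is exactly $\mathcal G_n(\theta^*)[v]$, which tends to $\Gamma[v]$ in probability by (c).

We use the martingale central limit theorem in the following form [12, Corollary 3.1 and the remarks after it]. If a martingale difference array $(\zeta_{nj})$ satisfies $\sum_j\mathbb E\zeta_{nj}^4\to0$, and its conditional variances have a sum that tends in probability to a constant $s^2$, then $\sum_j\zeta_{nj}\to\mathcal N(0,s^2)$ in law. This applies to $\zeta_{nj}=n^{-1/2}\psi_j(g_j)$. As $v$ was arbitrary, $W_n\to\mathcal N(0,\Gamma)$ in law.

### (f) The contrast $L_n^0$

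Formula (9) holds for $L_n^0$ with $m=0$, with $C$ in place of $S$, and with $e_j$ replaced by
$$
e_j^0=h^{-1/2}\Delta_jX=D_j^X(\theta^*)+h^{1/2}A_* .
$$
So (11) and (12) hold with $u=u_1$, $\mu_n=0$ and $\sigma_n(v)=\dot Cv$.

Because $\mu_n=0$, part (b) needs only $e_j^0=O(1)$ and $\mathbb E_{j-1}(e_j^0e_j^{0\top})=C_*+O(h)$. Both follow from Lemma 5. In part (c), $\mathcal G(\theta)[v]=\nu(q_{C,C_*}(\dot Cv))$, and (14) follows from (7) and the case $i=1$ of Lemma 4. Part (d) then applies unchanged, with $\mathcal G(\theta^*)$ in place of $\Gamma$. Hence $L_n^0$ is regular.

This completes the proof of Proposition 3, and of the Theorem. ∎
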